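\documentclass[reprint,amsmath,amssymb,aps,physrev]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ld}{\mathcal{L}^{\dagger}}

\begin{document}

\title{\textbf{Determining Forces and Noise in Partially Observed Networks from a Single Stationary Snapshot}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a stationary snapshot of a few nodes in a noisy nonlinear network fixes the forces acting on them, if the other nodes are hidden and feedback is unrestricted. Consider a group of nodes recorded together with its direct regulators, and let each force be an arbitrary smooth function of its arguments. For generic feedback onto the regulators, the snapshot determines all forces and noise amplitudes in the group, up to the unit of time, if and only if no member is regulated by all the other members. A single node suffices when its force is analytic in its own variable. To cover non-generic networks, we construct one passive scalar reporter whose snapshot gives the forces by an explicit formula in every network.
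\end{abstract}

\maketitle

\section{Introduction}

Many experiments destroy the system that they measure. Sequencing or imaging of fixed cells records each cell once, and often records only a few of the species that interact within it. The data are then a marginal of a stationary distribution, while the quantities of interest are rates and forces. A stationary distribution does not by itself determine the dynamics behind it~\cite{weinreb}, so some structural knowledge must be supplied.

Balance equations for a single node allow this knowledge to be local~\cite{hilfinger,wittenstein}. Aghion and Leibovich~\cite{AL} developed this idea for Langevin networks. They project the stationary Fokker--Planck equation on one node and solve the resulting integral equation for the coupling to its regulators, leaving the rest of the network unspecified. Their method requires the noise amplitude and the self-regulation of the node to be known, and the coupling to separate from the self-regulation. It is supported by simulations, but uniqueness of the solution is not proved.

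The existing uniqueness theorems that we know of require either linear forces or full observation. Linear systems are treated in Refs.~\cite{varando,dettling}, and with hidden nodes, through instrumental variables, in Ref.~\cite{vicente}. For nonlinear forces, Schwank and Drton proved uniqueness on acyclic graphs~\cite{SD1}, and on graphs without two-cycles under concavity conditions on the density~\cite{SD2}. Both results assume that the graph and the noise are known and that no hidden node drives the observed ones. Here we prove uniqueness for nonlinear forces in the presence of hidden nodes, feedback and unknown noise amplitudes.

We study overdamped Langevin equations for $x=(x_1,\dots,x_N)$,
\begin{equation}
\partial_t x_i=\mu_i(x)+\xi_i(t),
\label{eq:langevin}
\end{equation}
where the Gaussian white noises obey $\langle\xi_i(t)\xi_j(t')\rangle=2D_i\delta_{ij}\delta(t-t')$ with $D_i>0$. The stationary density $P$ solves
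\begin{equation}
\Ld P\equiv\sum_{i=1}^N\left[-\partial_i(\mu_iP)+D_i\partial_i^2P\right]=0 .
\label{eq:FP}
\end{equation}
Multiplying all $\mu_i$ and $D_i$ by one constant leaves $P$ unchanged, so the unit of time is always lost. We ask whether anything else is lost when only a marginal of $P$ is recorded.

\section{Main Results}

Split the variables as $x=(y,z,h)$. The \emph{module} $y=(x_1,\dots,x_m)$ consists of the nodes whose dynamics we seek. The vector $z\in\R^d$ contains all other nodes that act directly on the module, and may contain further nodes. The remaining nodes $h$ are hidden. The snapshot is the marginal $p(y,z)$ of $P$. We write $\mu(y,z)=(\mu_1,\dots,\mu_m)$ and $D=(D_1,\dots,D_m)$, and make two assumptions.

(H1) The full force $F=(\mu_1,\dots,\mu_N)$ is smooth, and $F$ and each of its derivatives grow at most polynomially. It is confining: $x\cdot MF(x)\le C-c|x|^2$ for a positive definite matrix $M$ and some $c>0$.

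(H2) The module is driven: for almost every $y$, the map $z\mapsto\mu(y,z)$ is not constant.

For example, (H1) holds for a stable linear force plus Hill functions with even exponents. For analytic or additive forces, (H2) holds as soon as one module node has a regulator outside the module.

A \emph{candidate} is a pair $\kappa=(\nu,\Delta)$ of a force $\nu(y,z)\in\R^m$ and a vector $\Delta\in\R^m$ of noise amplitudes, which we allow to have either sign. The true pair is $\kappa_*=(\mu,D)$. Put
\begin{equation*}
L_\kappa\varphi=\sum_{i=1}^m\left[\nu_i\,\partial_i\varphi+\Delta_i\,\partial_i^2\varphi\right].
\end{equation*}
Suppose that some network, with any hidden nodes, has module dynamics $\kappa$ and snapshot $p$. It\^o's formula then gives the projected Fokker--Planck equation
\begin{equation}
\langle L_\kappa\varphi\rangle=0\quad\text{for all }\varphi=\varphi(y)\in C_c^\infty(\R^m),
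\label{eq:proj}
\end{equation}
where the average is over $p$. For $m=1$ it reads $\langle\nu|y\rangle=\Delta\,\partial_y\ln p_Y$, with $p_Y$ the marginal density of $y$. This is the equation of Ref.~\cite{AL}, up to the convention for $D$.

We call $\kappa$ \emph{admissible} if $\nu=\nu^{(1)}+\dots+\nu^{(m)}$, where each vector field $\nu^{(k)}$ is measurable and is analytic in the one variable $y_k$. Precisely, for every $K$ there must be an $R$ such that
\begin{equation}
\left|\partial_{y_k}^{\,r}\nu^{(k)}(y,z)\right|\le r!\left[R(1+|z|)^R\right]^{r+1}
\label{eq:adm}
\end{equation}
for all $r\ge0$, $|y|\le K$ and $z\in\R^d$. Two cases matter most.
\begin{itemize}
\item A term that does not depend on $y_k$ needs no regularity at all, only the growth bound at $r=0$.
\item Every rational force without real poles is admissible. Its denominator is bounded below by an inverse power of $1+|y|+|z|$, so Cauchy's estimates give Eq.~\eqref{eq:adm}.
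\end{itemize}

Uniqueness cannot hold in every network (Sec.~\ref{sec:examples}), so we need a notion of a typical one. Let $\mathcal U$ be the space of smooth fields $u(y,z)\in\R^d$ with all derivatives bounded, including that of order zero. With uniform convergence of each derivative, $\mathcal U$ is a complete metric space. We add the \emph{feedback} $u$ to the forces on $z$, and leave the forces on $y$ and $h$ unchanged. This preserves (H1) and (H2). A property holds for \emph{generic feedback} if it holds on a countable intersection of open dense subsets of $\mathcal U$. Such a set is dense, by Baire's theorem.

\begin{theorem}
\label{thm:main}
Take any network satisfying (H1) and (H2). For generic feedback, every admissible solution of Eq.~\eqref{eq:proj} has the form
\begin{equation}
\nu=\lambda\mu\ \text{ almost everywhere},\qquad\Delta=\lambda D,
\end{equation}
with one constant $\lambda\in\R$.
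\end{theorem}

The forces to be inferred need not be generic, and neither does the hidden part of the network. The numbers of regulators and of hidden nodes are unrestricted. If one noise amplitude of the module is known, then $\lambda=1$.

The next theorem shows that Eq.~\eqref{eq:proj} loses no information, and that some restriction on the candidates is necessary. Call $\kappa$ \emph{regular} if all $\Delta_i>0$ and $\nu$ is smooth with two growth properties. First, $\nu$ and its derivatives grow at most polynomially in $z$, locally uniformly in $y$. Second, $\nu$ and its first derivatives have finite moments of all orders under $p$.

\begin{theorem}
\label{thm:sharp}
Take any network satisfying (H1) and (H2).

(a) Every regular solution of Eq.~\eqref{eq:proj} is the module dynamics of a Langevin network with smooth forces and the same snapshot $p$.

(b) For every module node $i$, there are regular solutions that are not multiples of $\kappa_*$. They are obtained by changing $D_i$ and adding a function of $y$ to $\mu_i$. For any component $z_l$ of $z$, there are also such solutions at fixed $D$, obtained by adding a function of $(y,z_l)$ to $\mu_i$.
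\end{theorem}

Together, the theorems give an exact criterion.

\begin{corollary}
\label{cor}
Assume (H1) and (H2). Give each module node a list that contains its regulators. Allow its force to be any smooth function of its own variable and the listed ones, with polynomial growth in $z$ locally uniformly in $y$. For generic feedback, the snapshot determines $(\mu,D)$ up to the unit of time if and only if every list omits at least one other node of the module. If this condition fails, uniqueness fails for every feedback.
\end{corollary}

Indeed, if the list of node $i$ omits $y_k$, we place $\nu_i$ in $\nu^{(k)}$, and Theorem~\ref{thm:main} applies. If a list omits no other module node, Theorem~\ref{thm:sharp} supplies different networks with the same snapshot.

\subsection{Illustrative Examples}
\label{sec:examples}

\subsubsection{A Single Regulated Node}

Let $m=1$, so that the data are those of Ref.~\cite{AL}. Suppose first, as is done there, that $\mu_1=\mu_{1E}(z)-\mu_{11}(y)$ with $\mu_{11}$ and $D_1$ known. The difference of two solutions is a candidate $(f(z),0)$, which is admissible if the couplings are measurable and polynomially bounded. Theorem~\ref{thm:main} gives $\lambda D_1=0$, so $f=0$. Hence the coupling is generically unique. No monotonicity is needed, and this holds for any number of regulators, although Eq.~\eqref{eq:proj} is then an identity in only one variable.

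The same data give more. Let the self-regulation and $D_1$ be unknown, and let the force be non-separable. If the force is analytic in $y$ in the sense of Eq.~\eqref{eq:adm}, then $\mu_1/D_1$ is generically determined among all such forces. This covers rational kinetics of unknown degree. Analyticity cannot be weakened to smoothness, by Theorem~\ref{thm:sharp}(b).

\subsubsection{Two Co-regulated Genes}

Let $\mu_1=\mu_1(y_1,z)$ and $\mu_2=\mu_2(y_2,z)$ describe two genes that do not regulate each other directly. Both functions are unknown and unrestricted in form. Neither can be obtained from the snapshot of that gene and $z$ alone. By Corollary~\ref{cor}, the joint snapshot generically determines both functions and both noise amplitudes, up to one common factor. Recording one more node thus replaces all prior knowledge of the kinetics.

\subsubsection{Larger Modules and Unrecorded Regulators}

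Admissible candidates form a linear space, so the wiring need not be specified. If $m\ge3$, every sum of pair interactions $\nu_i=\sum_j\nu_{ij}(x_i,x_j)$ with polynomial growth is admissible. The forces, and with them the edges into the module, are then generically recovered, including reciprocal edges.

The assumption that all regulators were recorded can also be checked. Suppose that one is missing, and apply Theorem~\ref{thm:main} with that node included in $z$. A candidate built from the recorded variables can equal $\lambda\mu$ only if $\lambda=0$. Generically, therefore, Eq.~\eqref{eq:proj} has no nonzero admissible solution in the recorded variables.

\subsubsection{An Exceptional Network}

Let $z_1$ and $z_2$ be independent, identically distributed Ornstein--Uhlenbeck processes, and let $\mu_1=z_1+z_2-y$. By symmetry, $\langle z_1-z_2|y\rangle=0$. Every coupling $(1+t)z_1+(1-t)z_2$ then fits the snapshot exactly, and it is increasing in both arguments for $|t|<1$. The word ``generic'' cannot be removed from Theorem~\ref{thm:main}, even under the assumptions on the self-regulation, noise and monotonicity used in Ref.~\cite{AL}.

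\subsection{A Reporter for Every Network}

The exceptions disappear if one passive node with known kinetics is added. Let $X\in\R^k$ be any set of recorded nodes. Fix a dense sequence $\omega_1,\omega_2,\dots$ in $\R^k$ with $|\omega_j|\le j$. The \emph{reporter} is a phase variable $w$, defined modulo $2\pi$, that obeys
\begin{align}
\partial_tw&=g(w,X)+\xi_w,\nonumber\\
g(w,X)&=\frac18\sum_{j=1}^\infty j^{-5}\cos\!\left(j^3w+\omega_j\cdot X\right).
\label{eq:reporter}
\end{align}
Its noise is independent of the network and has amplitude $D_w=1$. The force $g$ is bounded and has a bounded continuous gradient. It does not depend on the network, and $w$ does not act on the network.

\begin{theorem}
\label{thm:reporter}
For every network satisfying (H1), there is a constant $C$ such that, for every recorded node $i$ and every $j\ge1$,
\begin{equation}
\left|\left\langle\mu_ie^{-\ii\omega_j\cdot X}\right\rangle+16j^{11}\left\langle x_i\,(g+\ii j^3)\,e^{\ii j^3w}\right\rangle\right|\le\frac Cj .
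\label{eq:inversion}
\end{equation}
Hence one stationary snapshot of $(X,w)$ determines $\langle\mu_i|X\rangle$ and $D_i=-\langle x_i\mu_i\rangle$. If the regulators of node $i$ are recorded, it determines $\mu_i$ itself.
\end{theorem}

The second average in Eq.~\eqref{eq:inversion} involves only measured quantities, and the first is a Fourier coefficient of the force weighted by the density of $X$. No genericity or graph condition is needed, and the reporter fixes the unit of time. Passive reporters and downstream species have been used before to extract dynamical information from snapshots~\cite{joly1,joly2,lamanno}. Here a single fixed scalar reporter gives the full force exactly, whatever the hidden dynamics.

\section{Method}

\subsection*{Mathematical Background}

We write $\mathcal L_u$, $P_u$, $p_u$ and $\langle\cdot\rangle_u$ for the generator, density, snapshot and average of the network with feedback $u$. Let $\|G\|_q=\int(1+|x|)^q|G|\,dx$. The following facts follow from standard results, as shown in App.~\ref{app:A}.

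\begin{lemma}
\label{lem:basic}
Assume (H1).

(i) The stationary density $P_u$ exists, is unique, and is a positive Schwartz function. For each multi-index $\alpha$ there are $C$ and $q$ with $|\partial^\alpha P_u|\le C(1+|x|)^qP_u$.

(ii) For every $q\ge1$ and every Schwartz function $G$,
\begin{equation}
\Big\|G-P_u\!\int\! G\,dx\Big\|_q\le C\,\|\Ld_uG\|_q .
\label{eq:stab}
\end{equation}
For a given network, $C$ depends only on $q$ and on an upper bound for $\sup|u|$.
\end{lemma}

Since $\Ld_{u'}P_u=-\nabla_z\cdot[(u'-u)P_u]$, Eq.~\eqref{eq:stab} shows that $u\mapsto P_u$ is continuous in every norm $\|\cdot\|_q$.

\subsection*{Response to a Ripple in the Feedback}

The idea of the proof is to add to $u$ a weak ripple that oscillates rapidly in all module variables. An admissible candidate has almost no Fourier weight at such a wave vector. Testing Eq.~\eqref{eq:proj} there isolates the response to the ripple, which can be computed. The computation is a WKB expansion~\cite{lax}, and the use of oscillating solutions to extract coefficients is classical in inverse problems~\cite{sylvester}.

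Fix integers $K,R\ge1$ and a vector $\theta\in\R^m$ with no zero component. Fix also $\beta\in C_c^\infty(\{|y|<K\})$ and $J\in C_c^\infty(\R^d;\R^d)$. Write $D(\theta)=\sum_{i\le m}D_i\theta_i^2$ and $\Delta(\theta)=\sum_{i\le m}\Delta_i\theta_i^2$.

Let $\mathcal A_1$ be the set of candidates $c\kappa_*+(\sum_k\nu^{(k)},\Delta')$ for which $|c|\le R$, $|\Delta'|\le R$ and Eq.~\eqref{eq:adm} holds with these $K$ and $R$. Let $\mathcal A_2\subset\mathcal A_1$ consist of those with $\Delta=0$ and with $\nu$ almost everywhere equal to a function of $y$ alone. Define
\begin{align}
\Lambda_1(\kappa)&=\int\left[D(\theta)\,\theta\cdot\nu-\Delta(\theta)\,\theta\cdot\mu\right]\beta\,\nabla_z\!\cdot\!J\,dy\,dz,\nonumber\\
\Lambda_2(\kappa)&=\int(\theta\cdot\nu)(\theta\cdot\mu)\,\beta\,\nabla_z\!\cdot\!J\,dy\,dz .
\label{eq:Lambda}
\end{align}
Neither the sets $\mathcal A_t$ nor the functionals $\Lambda_t$ depend on $u$.

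\begin{lemma}
\label{lem:ripple}
For every $u\in\mathcal U$ there are feedbacks $u_\Omega$, converging to $u$ as $\Omega\to\infty$, and complex test functions $\varphi_{1,\Omega},\varphi_{2,\Omega}\in C_c^\infty(\{|y|<K\})$ such that, for $t=1,2$,
\begin{equation}
\sup_{\kappa\in\mathcal A_t}\left|\langle L_\kappa\varphi_{t,\Omega}\rangle_{u_\Omega}-\Lambda_t(\kappa)\right|\to0 .
\label{eq:ripple}
\end{equation}
\end{lemma}

\emph{Proof.} We write $O(\Omega^{-\infty})$ for a quantity smaller than every inverse power of $\Omega$. All estimates are uniform over $\mathcal A_1$.

\emph{Step 1: the background.} Choose $\chi\in C_c^\infty(\{|y|<K\})$ equal to $1$ near the support of $\beta$. Put $E=e^{-\ii\Omega\theta\cdot y}$ and $\varphi=\chi\bar E$. If $f$ ranges over a bounded set of Schwartz functions of $x$, then
\begin{equation}
\int(L_\kappa\varphi)f\,dx=O(\Omega^{-\infty}),\quad
\int(L_\kappa\varphi)\bar Ef\,dx=O(\Omega^{-\infty}).
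\label{eq:back}
\end{equation}
To see this, integrate the terms containing $\nu^{(k)}$ by parts in $y_k$, and the remaining terms in $y_1$. Each integration gains a factor $1/\Omega$, since no component of $\theta$ vanishes. The derivatives that appear grow polynomially, by Eq.~\eqref{eq:adm} and (H1), so they are integrable against the derivatives of $f$.

In particular, $B_\Omega=\sup_{\mathcal A_1}|\langle L_\kappa\varphi\rangle_u|=O(\Omega^{-\infty})$. Choose the amplitude
\begin{equation*}
\varepsilon=B_\Omega^{1/2}+e^{-\Omega}.
\end{equation*}
Both $\varepsilon$ and $B_\Omega/\varepsilon$ are $O(\Omega^{-\infty})$. The feedback
\begin{equation*}
u_\Omega=u+\varepsilon\cos(\Omega\,\theta\cdot y)\,U,\qquad U=\frac{\beta(y)J(z)}{p_u(y,z)},
\end{equation*}
therefore converges to $u$ in $\mathcal U$.

\emph{Step 2: the response.} Let $S=\nabla_z\cdot(UP_u)$, so that $\int S\,dh=\beta\,\nabla_z\cdot J$. For any smooth $a(x)$,
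\begin{align*}
\Ld_u(Ea)&=E\left[-\Omega^2D(\theta)a+\ii\Omega Aa+\Ld_ua\right],\\
Aa&\equiv(\theta\cdot\mu)a-2\sum_{i\le m}D_i\theta_i\partial_ia .
\end{align*}
Set $a_{-1}=0$, $a_0=-S/D(\theta)$ and
\begin{equation*}
a_j=\frac{\ii Aa_{j-1}+\Ld_ua_{j-2}}{D(\theta)},\qquad j=1,\dots,4 .
\end{equation*}
These are Schwartz functions that vanish unless $y$ lies in the support of $\beta$. For $a=\sum_{j=0}^4\Omega^{-2-j}a_j$, successive orders cancel, leaving $\Ld_u(Ea)=ES+O(\Omega^{-5})$ in every norm $\|\cdot\|_q$.

Now take $G=P_u+\varepsilon\,\mathrm{Re}(Ea)$. Then
\begin{align*}
\Ld_{u_\Omega}G={}&\varepsilon\,\mathrm{Re}\left[\Ld_u(Ea)-ES\right]\\
&-\varepsilon^2\nabla_z\cdot\left[\cos(\Omega\,\theta\cdot y)\,U\,\mathrm{Re}(Ea)\right].
\end{align*}
With $Z=\int G\,dx$, Eq.~\eqref{eq:stab} gives
\begin{equation}
\|G-ZP_{u_\Omega}\|_q=O(\varepsilon\Omega^{-5}).
\label{eq:approx}
\end{equation}

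\emph{Step 3: the signal.} Write $G=P_u+\frac\varepsilon2\bar E\bar a+\frac\varepsilon2Ea$ and integrate against $L_\kappa\varphi$. The first two terms contribute $\varepsilon\,O(\Omega^{-\infty})$, by Step 1. On the support of $a$ we have $EL_\kappa\varphi=\ii\Omega\,\theta\cdot\nu-\Omega^2\Delta(\theta)$. Moreover, $|L_\kappa\varphi|\le C\Omega^2(1+|x|)^q$ for some $q$. Equation~\eqref{eq:approx} thus yields
\begin{align}
\frac{2Z\Omega^2}{\varepsilon}\langle L_\kappa\varphi\rangle_{u_\Omega}
={}&\int\left[\ii\Omega\,\theta\cdot\nu-\Omega^2\Delta(\theta)\right]\sum_{j=0}^4\frac{a_j}{\Omega^{j}}\,dx\nonumber\\
&+O(\Omega^{-1}).
\label{eq:signal}
\end{align}
The function $a_0$ is a divergence in $z$. For any locally bounded $f(y)$, it follows that $\int fa_0\,dx=0$ and $\int f\partial_ia_0\,dx=0$ for $i\le m$. Consequently,
\begin{equation}
\int fa_1\,dx=-\frac{\ii}{D(\theta)^2}\int f\,(\theta\cdot\mu)\,\beta\,\nabla_z\!\cdot\!J\,dy\,dz .
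\label{eq:a1}
\end{equation}

For $\kappa\in\mathcal A_1$, the term of order $\Omega^2$ in Eq.~\eqref{eq:signal} vanishes. Using Eq.~\eqref{eq:a1} with $f=1$, the right-hand side equals $-\ii\Omega\Lambda_1(\kappa)/D(\theta)^2+O(1)$.

For $\kappa\in\mathcal A_2$, the term of order $\Omega$ vanishes too. Using Eq.~\eqref{eq:a1} with $f=\theta\cdot\nu$, the right-hand side equals $\Lambda_2(\kappa)/D(\theta)^2+O(\Omega^{-1})$.

The lemma follows with $\varphi_{2,\Omega}=2Z\Omega^2D(\theta)^2\varphi/\varepsilon$ and $\varphi_{1,\Omega}=\ii\varphi_{2,\Omega}/\Omega$. \hfill$\square$

\subsection*{Uniqueness in the Inverse Problem}

\emph{Proof of Theorem~\ref{thm:main}.} Fix $K,R,\theta,\beta,J$, an index $t\in\{1,2\}$ and an integer $l\ge1$. Consider the set of $u\in\mathcal U$ for which some $\varphi\in C_c^\infty(\{|y|<K\})$ satisfies
\begin{equation*}
\sup_{\kappa\in\mathcal A_t}\left|\langle L_\kappa\varphi\rangle_u-\Lambda_t(\kappa)\right|<1/l .
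\end{equation*}
This set is dense by Lemma~\ref{lem:ripple}. It is open because $u\mapsto P_u$ is continuous and, for fixed $\varphi$, $|L_\kappa\varphi|\le C(1+|x|)^q$ uniformly on $\mathcal A_1$.

Intersect these sets over all $K,R,t,l$, all rational $\theta$ without zero components, and countable families of $\beta$ and $J$ that are dense among the test functions on each ball. Fix $u$ in the intersection. Every $\kappa\in\mathcal A_t$ that solves Eq.~\eqref{eq:proj} then satisfies $\Lambda_t(\kappa)=0$. By continuity, this extends to all $\theta$, $\beta$ and $J$.

Let $\kappa$ be an admissible solution. For each $K$ it belongs to $\mathcal A_1$ once $R$ is large. The vanishing of $\Lambda_1$ means that, as distributions,
\begin{equation}
D(\theta)\,\theta\cdot\partial_{z_l}\nu=\Delta(\theta)\,\theta\cdot\partial_{z_l}\mu
\label{eq:stage1}
\end{equation}
for all $\theta\in\R^m$ and all $l\le d$. Taking $\theta$ along the coordinate axes shows that $\partial_{z_l}\nu$ is smooth, so Eq.~\eqref{eq:stage1} holds pointwise.

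By (H2), there are a point and an index $l$ at which $V=\partial_{z_l}\mu\ne0$. At this point, every $\theta$ orthogonal to $V$ is orthogonal to $\partial_{z_l}\nu$. Hence $\partial_{z_l}\nu=\lambda V$ there, for some number $\lambda$. It follows that $\Delta(\theta)=\lambda D(\theta)$ whenever $\theta\cdot V\ne0$, and so $\Delta=\lambda D$. Returning to Eq.~\eqref{eq:stage1} at all points, we find that $\nu-\lambda\mu$ is almost everywhere a function $v(y)$.

The candidate $\kappa-\lambda\kappa_*=(v,0)$ also solves Eq.~\eqref{eq:proj}. For each $K$ it belongs to $\mathcal A_2$ once $R$ is large. The vanishing of $\Lambda_2$ gives, for almost every $y$,
\begin{equation*}
[\theta\cdot v(y)]\,[\theta\cdot\partial_{z_l}\mu(y,z)]=0\quad\text{for all }\theta,\ z,\ l .
\end{equation*}
A product of two linear forms vanishes identically only if one of them does. By (H2), $v=0$ almost everywhere. \hfill$\square$

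\subsection*{Estimation from Finitely Many Samples}

Given independent samples $(y^a,z^a)$, $a=1,\dots,n$, define
\begin{equation*}
(\hat T\kappa)(\theta)=\frac1n\sum_{a=1}^n\left[\ii\theta\cdot\nu(y^a,z^a)-\Delta(\theta)\right]e^{\ii\theta\cdot y^a}.
\end{equation*}
Let $T\kappa$ be its expectation. We minimize $\|\hat T\kappa\|^2$, with the norm taken in $L^2(\gamma)$ for the standard Gaussian measure $\gamma$ on $\R^m$. This loss is quadratic in $\kappa$ and needs no histogram. It is a kernel loss of the kind introduced in Ref.~\cite{lorch}, with test functions restricted to the module.

\begin{proposition}
\label{prop}
Assume (H1) and (H2), and let all candidates below be admissible and polynomially bounded.

(a) Let $\mathcal K$ be a set of candidates with $\sum_i\Delta_i=1$ that contains a multiple of $\kappa_*$. Suppose that it is compact in the norm $|\Delta|+\sup|\nu|/(1+|y|+|z|)^q$. For generic feedback, the minimizers over $\mathcal K$ converge almost surely to that multiple.

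(b) Let $\kappa_1,\dots,\kappa_r$, with $r\ge2$, be linearly independent candidates whose span contains $\kappa_*$. Regard $T$ and $\hat T$ as maps on coefficient vectors in $\R^r$, and let $s$ be the second smallest singular value of $T$. Then $s>0$ on an open dense subset of $\mathcal U$. Whenever $s>0$, the angle $\vartheta$ between the true coefficient vector and the minimizer on the unit sphere satisfies
\begin{equation*}
\mathbb E\sin^2\vartheta\le\frac{4B^2}{s^2n},\quad
B^2=\sum_{b=1}^r\left\langle\|\ii\theta\cdot\nu_b-\Delta_b(\theta)\|^2\right\rangle .
\end{equation*}
The corresponding singular value $\hat s$ of $\hat T$ obeys $\mathbb E(\hat s-s)^2\le B^2/n$.
\end{proposition}

The proof is in App.~\ref{app:D}. By part (b), the margin of uniqueness within a finite library can be estimated from the data. An experiment that finds $\hat s$ well above $B/\sqrt n$ need not assume genericity.

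\section{Discussion}

We have shown that local inference from a stationary snapshot generically has a unique answer, with hidden nodes and feedback present. For the data of Ref.~\cite{AL}, this proves uniqueness of the coupling for any number of regulators. For forces analytic in the node's own variable, it also removes the assumptions of separability, known self-regulation and known noise. Recording one co-regulated node makes analyticity unnecessary. Corollary~\ref{cor} states exactly which modules can be resolved, and Theorem~\ref{thm:sharp} shows that no other method can resolve the rest.

For $m=1$ with known self-regulation and noise, Eq.~\eqref{eq:proj} is a nonparametric instrumental-variable equation~\cite{newey}, with $y$ as the instrument. Such equations are known to be generically injective when the joint density is varied freely~\cite{chen,andrews}. Here the density is tied to the unknown force by Eq.~\eqref{eq:FP}, and we vary only the feedback while keeping that force fixed.

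The results have limits. Genericity in Theorem~\ref{thm:main} is topological, and it ranges over feedback from the module to its regulators. The theorem therefore does not decide uniqueness for a given network, nor within the class of strictly feed-forward networks. For the same reason it does not replace Refs.~\cite{SD1,SD2}, which cover every fully observed system meeting their hypotheses. The ripples in the proof are very weak, and we obtain no convergence rate over infinite-dimensional classes. Theorem~\ref{thm:reporter} covers every network, but its reporter is an idealized probe that must be calibrated exactly. Finding biochemical reporters with a similar property, and treating state-dependent noise, are natural next steps.

\appendix

\section{Proof of Lemma~\ref{lem:basic}}
\label{app:A}

Let $W=(1+x\cdot Mx)^{q/2}$. By (H1), $\mathcal L_uW\le-c'W+C'$, with $c'>0$ and $C'$ depending on $u$ only through a bound on $\sup|u|$. The process therefore does not explode. On compact sets, its transition density at time $1$ has a positive lower bound that depends on the force only through local bounds on its size~\cite{aronson}.

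We use Harris' theorem in the form of Ref.~\cite{hairer}. It assumes a Markov operator $\mathcal P$ with $\mathcal PW\le\rho W+C''$, $\rho<1$. It also assumes that the transition probabilities from a sufficiently large sublevel set of $W$ dominate a fixed positive multiple of one probability measure. It concludes that there is a unique invariant probability measure, which is approached geometrically in the $W$-weighted norm. The constants depend only on those in the assumptions. For the semigroup $\mathcal P_t$ of the network, this gives
\begin{equation}
|\mathcal P_tf(x)-\langle f\rangle_u|\le Ce^{-c''t}(1+|x|)^q
\label{eq:harris}
\end{equation}
whenever $|f|\le(1+|x|)^q$, with $c''>0$, uniformly for bounded $\sup|u|$. Since $q$ is arbitrary, all moments are finite. By ellipticity, $P_u$ is smooth and positive.

Fix a derivative order and a point $x$. Rescale Eq.~\eqref{eq:FP} from the ball $\mathcal B$ of radius $\varrho=(1+|x|)^{-q'}$ about $x$ to the unit ball. For large $q'$, the rescaled coefficients and their derivatives up to the required order are bounded independently of $x$. The Harnack inequality and interior Schauder estimates~\cite{GT} give
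\begin{equation*}
|\partial^\alpha P_u(x)|\le C\varrho^{-|\alpha|}P_u(x),\qquad
P_u(x)\le C\varrho^{-N}\!\int_{\mathcal B}P_u .
\end{equation*}
Together with the moment bounds, this proves (i).

For (ii), take $f\in C_c^\infty$ with $|f|\le(1+|x|)^q$. Both $\mathcal P_tf$ and $\mathcal L_u\mathcal P_tf=\mathcal P_t\mathcal L_uf$ are bounded, so we may integrate by parts against a Schwartz function $G$. This yields
\begin{equation*}
\int(f-\langle f\rangle_u)G\,dx=-\int_0^\infty\!dt\int(\mathcal P_tf-\langle f\rangle_u)\,\Ld_uG\,dx .
\end{equation*}
Insert Eq.~\eqref{eq:harris} and take the supremum over $f$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:sharp}}
\label{app:B}

By Lemma~\ref{lem:basic}(i), $|\partial^\alpha p|/p\le C\langle(1+|x|)^q|y,z\rangle$, and likewise for $p_Y$. By Jensen's inequality, all ratios $\partial^\alpha p/p$ and $\partial^\alpha p_Y/p_Y$ have finite moments of every order.

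(a) Let $\kappa$ be a regular solution, and put
\begin{equation*}
Q_0=\sum_{i\le m}\left[-\partial_i(\nu_ip)+\Delta_i\partial_i^2p\right].
\end{equation*}
Equation~\eqref{eq:proj} says that $\int Q_0\,dz=0$ for every $y$. The function $Q_0$ and its derivatives decay rapidly in $z$, locally uniformly in $y$. H\"older's inequality gives $\int(1+|z|)|Q_0|\,dy\,dz<\infty$. With $\phi$ the standard normal density, define for $l=1,\dots,d$
\begin{align*}
Q_l&=\phi(z_1)\cdots\phi(z_l)\int Q_0\,dz_1\cdots dz_l,\\
I_l&=\int_{-\infty}^{z_l}(Q_{l-1}-Q_l)\,dz_l .
\end{align*}
Then $Q_d=0$, so the smooth field $I=(I_1,\dots,I_d)$ satisfies $\nabla_z\cdot I=Q_0$. The difference $Q_{l-1}-Q_l$ has zero integral in $z_l$. Hence $\int|I_l|\le\int|z_l||Q_{l-1}-Q_l|<\infty$.

Consider the network on $(y,z)$ with module dynamics $\kappa$, unit noise amplitudes on $z$, and force $(\nabla_zp+I)/p$ on $z$. The density $p$ solves its stationary Fokker--Planck equation, and all its forces are $p$-integrable. For smooth forces and constant nondegenerate noise, these two properties imply that the diffusion does not explode and has $p$ as its unique invariant probability density~\cite{stannat,BKRS}.

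(b) Replace $(\mu_i,D_i)$ by $(\mu_i+t\,\partial_i\ln p_Y,\,D_i+t)$, with $t>0$. Equation~\eqref{eq:proj} still holds, because integration by parts gives
\begin{equation*}
\int\left[(\partial_i\ln p_Y)\,\partial_i\varphi+\partial_i^2\varphi\right]p_Y\,dy=0 .
\end{equation*}
The moment bounds above show that this candidate is regular. If it were a multiple of $\kappa_*$, the factor would differ from $1$ and $\mu$ would be independent of $z$, contrary to (H2).

At fixed $D$, add to $\mu_i$ the function
\begin{equation*}
\chi(y)\left[\sin z_l-\langle\sin z_l|y\rangle\right],\qquad0\ne\chi\in C_c^\infty(\R^m).
\end{equation*}
It is nonzero, it is bounded with all its derivatives, and its conditional mean given $y$ vanishes. The result is again a regular solution that is not a multiple of $\kappa_*$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:reporter}}
\label{app:C}

Put $n_j=j^3$ and $c_j=j^{-5}/8$, so that $\sum_jc_j(1+n_j)<1/2$. Consider the stationary joint process on the whole time axis. For integer $\ell$, let $r_t(\ell)$ be the conditional mean of $e^{\ii\ell w(t)}$ given the entire path of the network. Then $r_t(0)=1$.

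The reporter noise is independent of that path. It\^o's formula, integrated from $-\infty$, therefore gives for $\ell\ne0$
\begin{align}
r_t(\ell)=\frac{\ii\ell}{2}\int_{-\infty}^t\!&d\tau\,e^{-\ell^2(t-\tau)}\sum_{j}c_j\Big[e^{\ii\omega_j\cdot X(\tau)}r_\tau(\ell+n_j)\nonumber\\
&+e^{-\ii\omega_j\cdot X(\tau)}r_\tau(\ell-n_j)\Big].
\label{eq:duhamel}
\end{align}

\emph{Decay of the modes.} Let $H(\ell)\le1$ be the essential supremum of $|r_t(\ell)|$, which does not depend on $t$. By Eq.~\eqref{eq:duhamel},
\begin{equation*}
H(\ell)\le\frac1{2|\ell|}\sum_jc_j\left[H(\ell+n_j)+H(\ell-n_j)\right].
\end{equation*}
In particular, $H_*=\sup_\ell(1+|\ell|)H(\ell)$ is finite. Since $1+|\ell|\le(1+n_j)(1+|\ell\pm n_j|)$, we obtain $(1+|\ell|)H(\ell)\le H_*/(2|\ell|)$ for $\ell\ne0$. Thus $H_*\le\max(1,H_*/2)$, so $H_*=1$ and
\begin{equation}
H(\ell)\le\frac1{2\ell^2},\qquad\ell\ne0 .
\label{eq:decay}
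\end{equation}

\emph{The resonant term.} Take $\ell=n_j$ in Eq.~\eqref{eq:duhamel}. Exactly one term contains $r_\tau(0)$. By Eq.~\eqref{eq:decay}, the others contribute at most
\begin{equation*}
\frac1{4n_j}\Big[\sum_l\frac{c_l}{j^6}+\sum_{l\ne j}\frac{c_l}{(j^3-l^3)^2}\Big].
\end{equation*}
We have $|j^3-l^3|\ge j^2|j-l|$. In the second sum, the terms with $l\le j/2$ therefore add up to $O(j^{-6})$. For $l>j/2$ we have $c_l\le32c_j$, and these terms add up to $O(j^{-9})$. The bracket is thus $O(j^{-6})=O(c_j/j)$, and
\begin{equation}
\frac{2n_j}{\ii c_j}\,r_t(n_j)=\int_0^\infty\! n_j^2e^{-n_j^2\tau}e^{-\ii\omega_j\cdot X(t-\tau)}d\tau+O(1/j).
\label{eq:filter}
\end{equation}
The error bound is deterministic and does not depend on the network.

By Eq.~\eqref{eq:langevin}, $\langle|X(t)-X(t-\tau)|^2\rangle^{1/2}\le C(\tau+\sqrt\tau)$. The integral in Eq.~\eqref{eq:filter} hence differs from $e^{-\ii\omega_j\cdot X(t)}$ by at most $C|\omega_j|/n_j\le C/j^2$ in root mean square. Multiply by $\mu_i(x(t))$, average, and use the Cauchy--Schwarz inequality:
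\begin{equation}
\frac{2n_j}{\ii c_j}\left\langle\mu_ie^{\ii n_jw}\right\rangle=\left\langle\mu_ie^{-\ii\omega_j\cdot X}\right\rangle+O(1/j).
\label{eq:res}
\end{equation}

\emph{The balance equation.} Stationarity of $\langle x_ie^{\ii n_jw}\rangle$ gives the exact relation
\begin{equation*}
\left\langle\mu_ie^{\ii n_jw}\right\rangle=\left\langle x_i\,(n_j^2-\ii n_jg)\,e^{\ii n_jw}\right\rangle .
\end{equation*}
Inserting it into Eq.~\eqref{eq:res}, with $2n_j/c_j=16j^8$, proves Eq.~\eqref{eq:inversion}.

Every $\omega\in\R^k$ is a limit of $\omega_j$ along a subsequence with $j\to\infty$. The snapshot therefore determines the continuous function $\omega\mapsto\langle\mu_ie^{-\ii\omega\cdot X}\rangle$, and so determines $\langle\mu_i|X\rangle$. Stationarity of $\langle x_i^2\rangle$ gives $D_i=-\langle x_i\langle\mu_i|X\rangle\rangle$. \hfill$\square$

If the measured average in Eq.~\eqref{eq:inversion} is replaced by a mean over $n$ independent samples, the root-mean-square error is at most $C/j+32j^{14}\langle x_i^2\rangle^{1/2}/\sqrt n$. A frequency that recurs along an arithmetic progression of indices $j$ is thus estimated at the rate $n^{-1/30}$ in every network. This exponent has not been optimized.

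\section{Proof of Proposition~\ref{prop}}
\label{app:D}

The function $T\kappa$ is the Fourier transform of the tempered distribution $\varphi\mapsto\langle L_\kappa\varphi\rangle$. Hence $T\kappa=0$ if and only if Eq.~\eqref{eq:proj} holds.

(a) By the law of large numbers, almost surely the linear maps $\hat T$ are uniformly bounded in the stated norm and converge to $T$ on a countable dense subset of $\mathcal K$. By compactness, they converge uniformly on $\mathcal K$. Every limit point of the minimizers is then a zero of $T$ in $\mathcal K$. By Theorem~\ref{thm:main}, this zero is unique.

(b) By Theorem~\ref{thm:main}, $s>0$ on a dense set. By Lemma~\ref{lem:basic}, $s$ is continuous in $u$, so the set where $s>0$ is open. Let $\eta$ be the operator norm of $\hat T-T$. Summing the variances of the $r$ columns gives $\mathbb E\eta^2\le B^2/n$. Let $c_*$ be the true unit coefficient vector and $\hat c$ the minimizer. Since $Tc_*=0$,
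\begin{equation*}
s\sin\vartheta\le\|T\hat c\|\le\|\hat T\hat c\|+\eta\le\|\hat Tc_*\|+\eta\le2\eta .
\end{equation*}
Finally, $|\hat s-s|\le\eta$ by Weyl's inequality. \hfill$\square$

\end{document}
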